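# The autoequivalence group of the derived category of an abelian variety and the splitting of Orlov's sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the extension by $A\times\hat A$ in Orlov's description of the autoequivalence group of $D^b(A)$, over any algebraically closed field. It always splits in characteristic 2. In other characteristics it is induced from the automorphism group of an extraspecial 2-group and can be non-split in every dimension greater than one. We find exactly when it splits for complex abelian surfaces and for the powers $A^n$, $n\ge4$, of an arbitrary abelian variety.

## Introduction

Let $A$ be an abelian variety over an algebraically closed field $k$. Put $X=A\times\hat A$, and let $U=U(A)$ be the group of isometric automorphisms of $X$. Orlov [10] proved that in characteristic 0 there is an exact sequence
$$0\to\mathbb Z\oplus X(k)\to\operatorname{Auteq}D^b(A)\to U\to1 .$$
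He separated it into a central extension $\widetilde U$ of $U$ by the shifts, for which he gave a cocycle, and the sequence
$$0\to X(k)\to\operatorname{Auteq}D^b(A)\to\widetilde U\to1. \tag{$*$}$$
To know the autoequivalence group one must also know the extension $(*)$.

The closest results on this problem are due to Polishchuk [13]. He split $(*)$ over the subgroup of matrices whose off-diagonal entries are divisible by 2. He also split it over the groups $\Gamma_0(N)$ and $\operatorname{Sp}_{2n}(R)$ attached to polarizations and to real multiplication by a ring of integers $R$. Ploog [11] studied the autoequivalences that commute with $(-1)^*$. I know of no earlier example in which $(*)$ does not split.

In §2 we determine $(*)$ for every $A$ and every $k$. In characteristic 2 there is a canonical decomposition $\operatorname{Auteq}D^b(A)\cong X(k)\rtimes\widetilde U$ (Theorem 2.2). In other characteristics $V=X[2]$ is a quadratic space over $\mathbb F_2$. If $\widetilde V$ is its extraspecial group, then
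$$\operatorname{Auteq}D^b(A)\cong\Bigl(X(k)\rtimes\bigl(\widetilde U\times_{O(V)}\operatorname{Aut}\widetilde V\bigr)\Bigr)\big/V,$$
and $(*)$ splits if and only if the action of $\widetilde U$ on $V$ lifts to $\widetilde V$ (Theorem 2.4). The starting point is Polishchuk's analogue [13, §6] of Weil's pseudosymplectic group [18].

The remaining sections study this lifting problem. In §3 we show that $(*)$ splits for all abelian varieties of dimension $g$ if and only if $g\le1$ or $\operatorname{char}k=2$ (Theorem 3.4). The simplest non-split example is the square of the curve $y^2=x^3-x$.

In §4 we treat powers of an arbitrary $A$ in characteristic different from 2. For $n\ge4$ the sequence splits for $A^n$ if and only if the Weil pairings on 2-torsion have quadratic refinements compatible with all homomorphisms (Theorem 4.2). This is a finite linear system over $\mathbb F_2$, independent of $n$. The bound $n\ge4$ is sharp.

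In §5 we give the complete answer for a complex abelian surface with transcendental lattice $T$. The sequence fails to split exactly when the intersection form on $T$ is divisible by 4 or $T\cong\langle2m\rangle\oplus\langle2m\rangle$ (Theorem 5.4). For varieties not covered by §§3–5, the necessary and sufficient condition that we prove is the lifting criterion itself.

## §1. Preliminaries

We write $P$ for the Poincaré bundle and $T_a$ for translation by $a$. We identify $\operatorname{NS}(Y)$ with the group of symmetric homomorphisms $Y\to\hat Y$. An automorphism $f=\begin{pmatrix}x&y\\z&w\end{pmatrix}$ of $X$ is *isometric* if $f^{-1}=\begin{pmatrix}\hat w&-\hat y\\-\hat z&\hat x\end{pmatrix}$.

For a point $x=(a,\alpha)$ of $X$ put $\Phi_x=T_{a*}(P_\alpha\otimes\cdot)$. The kernels of these functors form a family over $X$ [10, Lemma 2.7]. Formulae with a variable point $x$ denote isomorphisms of such families.

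**Theorem 1.1** ([10], Theorem 2.10 and Propositions 2.14, 2.15, 2.18, 3.3). *In any characteristic, an autoequivalence $\Phi$ determines $f\in U$ and $L\in\operatorname{Pic}X$ such that*
$$\Phi\circ\Phi_x\circ\Phi^{-1}\cong\Phi_{f(x)}\otimes L_x. \tag{1.1}$$
*The map $\Phi\mapsto f$ is a homomorphism whose kernel $\mathbb Z\oplus X(k)$ consists of the functors $\Phi_x[i]$. For $\Phi=\Phi_{(a,\alpha)}$ one has $L=P_{(\alpha,-a)}\in\operatorname{Pic}^0X$.*

The next statement is part of [10, Theorem 4.14] in characteristic 0; for positive characteristic compare [12] and [5]. We show how to make Orlov's proof independent of the characteristic.

**Proposition 1.2.** *The homomorphism $\operatorname{Auteq}D^b(A)\to U$ is surjective.*

*Proof.* By the factorization in [10, Appendix], it suffices to realize those $f$ whose entry $y$ is an isogeny. Mukai's theory [7] holds in every characteristic. As in [10, Construction 4.10], it gives a simple semihomogeneous bundle $\mathcal E$ on $A\times A$ of rank $r$, where $r^2=\deg y$, with numerical Chern character
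$$r\exp\mu,\qquad \mu=\begin{pmatrix}y^{-1}x&-y^{-1}\\-\hat y^{-1}&wy^{-1}\end{pmatrix}.$$
It satisfies $T_{(a,b)}^*\mathcal E\cong\mathcal E\otimes P_{(-\alpha,\beta)}$ whenever $f(a,\alpha)=(b,\beta)$.

Let $\Phi$ have kernel $\mathcal E$ and right adjoint $\Phi^!$, and let $g=\dim A$. Then
$$\Phi^!\Phi(\mathcal O_a)=Rp_{1*}(\mathcal E^\vee\otimes p_2^*\mathcal E_a)[g].$$
This complex has finite support, because $\mathcal E_{a-\hat y\beta}\cong\mathcal E_a\otimes P_\beta$ and $\mathcal End(\mathcal E_a)$ is homogeneous. By the acyclicity lemma [9, §13] it is a sheaf. The slope of $\mathcal E\otimes p_2^*\mathcal E_a^\vee$ is $\mu$ with its lower right entry replaced by 0. By Riemann–Roch, the square of the length of our sheaf is therefore $r^4(\deg y)^{-2}=1$.

Thus the non-zero adjunction map $\mathcal O_a\to\Phi^!\Phi(\mathcal O_a)$ is an isomorphism. Hence $\Phi$ is an equivalence [4, Propositions 1.49, 7.6]. It induces $f$ by [10, Corollary 2.13]. ∎

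Let $L$ be a symmetric line bundle on an abelian variety $Y$. Normalize the isomorphism $L\to(-1)^*L$ to be the identity at 0. On the group scheme $Y[2]$ it is multiplication by an invertible function $e_L$; this is the function $e_*^L$ of Mumford [8]. Put $\mathcal M(L)=m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}$.

**Lemma 1.3.** *The following hold in every characteristic.*

a) *$e_{L\otimes M}=e_Le_M$, and $e_{h^*L}=e_L\circ h$ for a homomorphism $h$.*

b) *The function $e_{\mathcal M(L)}(x,y)=e_L(x+y)e_L(x)^{-1}e_L(y)^{-1}$ is bimultiplicative.*

c) *The map $\xi\mapsto e_{P_\xi}$ is the Weil isomorphism $\hat Y[2](k)\to\operatorname{Hom}(Y[2],\mathbb G_m)$.*

*Proof.* Part a) follows from the uniqueness of the normalized isomorphism. Part b) follows from a) and the theorem of the cube.

For c), let $s$ trivialize $[2]^*P_\xi$. The Weil character $\chi$ is defined by $s(y+u)=\chi(u)s(y)$. The normalized isomorphism sends $s(y)$ to $s(-y)$, since it does so at $y=0$. A scheme-valued point $x$ of $Y[2]$ is fppf locally of the form $2y$, and then $-y=y+x$. Thus $e_{P_\xi}(x)=\chi(x)$. ∎

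## §2. The structure of the autoequivalence group

Let $\mathcal B$ be the pull-back of $P$ to $X\times X$ under $((a,\alpha),(a',\alpha'))\mapsto(a',\alpha)$. The theorem of the cube gives $\Phi_x\Phi_{x'}\cong\Phi_{x+x'}\otimes\mathcal B_{x,x'}$. Conjugating by $\Phi$, we see that the pair in (1.1) satisfies
$$\mathcal M(L)\cong(f\times f)^*\mathcal B\otimes\mathcal B^{-1}. \tag{2.1}$$
Here the family of kernels may be cancelled, since it is a line bundle on a subvariety isomorphic to $X\times X\times A$.

Following [13], let $\mathcal G$ be the group of all pairs $(f,L)\in U\times\operatorname{Pic}X$ that satisfy (2.1), with the law $(f,L)(g,M)=(fg,g^*L\otimes M)$. Let $\mathcal G^+$ be the subgroup where $L$ is symmetric. Put $\iota=(-1_A)^*$.

**Proposition 2.1.** *There is an isomorphism $\operatorname{Auteq}D^b(A)\cong\widetilde U\times_U\mathcal G$. The image of $\iota$ in $\widetilde U$ is central, and the centralizer of $\iota$ is $\widetilde U\times_U\mathcal G^+$. This centralizer maps onto $\widetilde U$.*

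*Proof.* By (1.1), the map $\Phi\mapsto(f,L)$ is a homomorphism to $\mathcal G$. The kernel of $\mathcal G\to U$ is $\operatorname{Pic}^0X$, and $X(k)$ maps isomorphically onto it. This proves the first assertion.

The functors $\iota\Phi\iota$ and $\Phi$ have the same image in $U$, so they differ by some $\Phi_x[i]$. Their kernels have cohomology in the same degrees, whence $i=0$. Thus $\iota$ is central in $\widetilde U$.

The pair of $\iota$ is $(-1,\mathcal O)$, and conjugation by it sends $(f,L)$ to $(f,(-1)^*L)$. Finally, every class in $\operatorname{NS}(X)$ contains a symmetric bundle, because $\operatorname{Pic}^0X$ is 2-divisible. ∎

**Theorem 2.2.** *If $\operatorname{char}k=2$, then $(*)$ splits canonically for every abelian variety $A$.*

*Proof.* Let $X^{\mathrm m}$ be the maximal subgroup of multiplicative type in $X[2]$. It is stable under $U$ and is a direct factor with unipotent complement. Thus it has the same characters as $X[2]$.

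The group $X^{\mathrm m}$ is connected and its Cartier dual is étale. Hence it carries no non-trivial bimultiplicative pairing. By Lemma 1.3b), the restriction $e_L|_{X^{\mathrm m}}$ is a character for every symmetric $L$.

By Lemma 1.3c), each class in $\operatorname{NS}(X)$ now contains exactly one symmetric $L$ with $e_L|_{X^{\mathrm m}}=1$. By Lemma 1.3a), the pairs $(f,L)$ with this property form a subgroup of $\mathcal G$. It maps isomorphically onto $U$. ∎

**From now on $\operatorname{char}k\ne2$.** We write $\langle a,\alpha\rangle\in\mathbb F_2$ for the Weil pairing on 2-torsion. The space $V=X[2]$ carries the quadratic form $q(a,\alpha)=\langle a,\alpha\rangle$, with polarization $(\,,)$. Its extraspecial group is $\widetilde V=\{\pm1\}\times V$ with the law
$$(\epsilon,x)(\epsilon',x')=\bigl(\epsilon\epsilon'(-1)^{\langle a',\alpha\rangle},\,x+x'\bigr).$$
Up to isomorphism, it is the only central extension of $V$ by $\pm1$ in which the lifts of $v$ have square $(-1)^{q(v)}$. There is an exact sequence
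$$0\to V\to\operatorname{Aut}\widetilde V\to O(V)\to1. \tag{2.2}$$
Here $v\in V$ acts by an inner automorphism, namely by the character $(-1)^{(v,\cdot)}$. Griess [3] proved that (2.2) splits exactly when $\dim V\le4$.

**Definition 2.3.** A *lifting* of a homomorphism $G\to O(V)$ is a homomorphism $G\to\operatorname{Aut}\widetilde V$ that induces it.

**Theorem 2.4.** *The centralizer of $\iota$ in $\operatorname{Auteq}D^b(A)$ is isomorphic to $\widetilde U\times_{O(V)}\operatorname{Aut}\widetilde V$, and*
$$\operatorname{Auteq}D^b(A)\cong\Bigl(X(k)\rtimes\bigl(\widetilde U\times_{O(V)}\operatorname{Aut}\widetilde V\bigr)\Bigr)\big/V,$$
*where $V$ is embedded diagonally. Thus the class of $(*)$ is induced from that of (2.2) and is killed by 2. It vanishes if and only if the action of $\widetilde U$ on $V$ has a lifting.*

*Proof.* Since $P$ is trivial on $0\times\hat A$, Lemma 1.3c) gives $e_P(a,\alpha)=(-1)^{\langle a,\alpha\rangle}$. So $e_{\mathcal B}$ is the cocycle of $\widetilde V$. For $(f,L)\in\mathcal G^+$, equation (2.1) gives
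$$e_L(x+x')\,e_{\mathcal B}(x,x')=e_L(x)\,e_L(x')\,e_{\mathcal B}(fx,fx').$$
This says that $(\epsilon,x)\mapsto(\epsilon\,e_L(x),fx)$ is an automorphism of $\widetilde V$. We obtain a homomorphism $\mathcal G^+\to U\times_{O(V)}\operatorname{Aut}\widetilde V$ of extensions of $U$. It is bijective on the kernels by Lemma 1.3c), so it is an isomorphism. Both formulae now follow from Proposition 2.1.

A lifting gives a splitting of $(*)$. Conversely, a splitting sends the class of $\iota$ to some $\Phi_x\iota$. This equals $\Phi_y\iota\Phi_y^{-1}$ if $2y=x$. After conjugation we may therefore assume that the image of the splitting contains $\iota$. Since $\iota$ is central in $\widetilde U$, the image lies in the centralizer of $\iota$ and defines a lifting. ∎

## §3. Liftings and non-split extensions

Let $V=K\oplus K^*$ with its hyperbolic form, and let $\Theta$ be an affine space under $K$. We realize $\widetilde V$ as the group of operators on functions on $\Theta$ generated by translations and by multiplications by $(-1)^\ell$, with $\ell$ affine.

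This group is normalized by affine permutations of $\Theta$ and by multiplications by $(-1)^s$, with $s$ of degree at most 2. The stabilizer of $K^*$ in $O(V)$ is $\wedge^2K^*\rtimes GL(K)$. Its preimage in $\operatorname{Aut}\widetilde V$ is thus
$$\mathcal Q\rtimes\operatorname{Aff}(\Theta), \tag{3.1}$$
where $\mathcal Q$ is the space of functions of degree at most 2 modulo constants. The map $\mathcal Q\to\wedge^2K^*$ is polarization.

The next lemma collects facts from finite group theory. Parts d) and e) reflect the known subgroups $2^6{:}A_8\subset\Omega_8^+(2)$ and $2^{1+8}{:}\operatorname{Sp}_6(2)\subset Co_2$.

**Lemma 3.1.** *An isometric action of a group $G$ on $V$ has a lifting in each of the following cases.*

a) *A subgroup of finite odd index has a lifting.*

b) *$V$ is an orthogonal sum of invariant subspaces on which the action has liftings.*

c) *$G$ preserves a bilinear form $B$ with $B(v,v)=q(v)$.*

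d) *$\dim K=3$ and $G$ preserves $K^*$.*

e) *$\dim K=4$ and $G=t^\perp\rtimes\operatorname{Sp}(t)$, where $t\in\wedge^2K^*$ is non-degenerate and $t^\perp=\{n:n\wedge t=0\}$.*

*Proof.* In a), restriction is injective on $H^2(G,V)$. In b), take the central product. In c), present $\widetilde V$ by the cocycle $(-1)^B$ and put $g(\epsilon,v)=(\epsilon,gv)$.

For d), take $\Theta=\mathbb P^1(\mathbb F_7)$. The two extended quadratic residue codes on $\Theta$ are Hamming codes. They are invariant under $PSL_2(7)\cong GL_3(2)$ and meet in the constants. The first is the space of affine functions for an affine structure on $\Theta$. The functions of degree at most 2 are those of even weight. Hence the second code gives an invariant subspace of $\mathcal Q$ that maps isomorphically onto $\wedge^2K^*$. Its semidirect product with $PSL_2(7)$ is the required subgroup of (3.1).

For e), let $\Theta$ be the set of quadratic forms with polarization $t$. The group $\operatorname{Sp}(t)\cong S_6$ permutes the six forms of Arf invariant 1. Their sum is zero, and any five are affinely independent. So affine functions on $\Theta$ correspond bijectively to functions on these six points with sum zero.

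The sum of a quadratic function over the six points therefore depends only on its polarization $n$. It is an invariant linear functional of $n$, hence a multiple of $n\wedge t$. Consequently each $n\in t^\perp$ is the polarization of a unique quadratic function vanishing at the six points. These functions and $\operatorname{Sp}(t)$ give the lifting. ∎

By a lifting *for $A$* we mean a lifting of the action of $\widetilde U(A)$.

**Lemma 3.2.** *Let $\tau$ be a lifting for $A=A_1\times A_2$, and write $V=V_1\oplus V_2$. Then $\tau$ induces a lifting for $A_1$. If $V_2^{U(A_2)}=0$, then $\tau(\widetilde U(A_1))$ acts trivially on $\widetilde V_2$. If $V^U=0$, then $\tau$ factors through $U$.*

*Proof.* External products of kernels give commuting maps $\widetilde U(A_i)\to\widetilde U(A)$. The group $\widetilde U(A_1)$ preserves the preimage $\widetilde V_1$ of $V_1$. Each of its elements acts on $\widetilde V_2$ by a $U(A_2)$-invariant character of $V_2$. Similarly, the shift acts on $\widetilde V$ by a $U$-invariant character of $V$. ∎

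**Proposition 3.3.** *Let $E$ be an elliptic curve with an automorphism $i$ such that $i^2=-1$, and let $\psi\colon E'\to E$ be an isogeny of odd degree. Then $(*)$ does not split for $A=E\times E'$.*

*Proof.* Suppose that $\tau$ is a lifting. The group $U$ of each factor contains $SL_2(\mathbb Z)$, so all parts of Lemma 3.2 apply. Restrict $\tau$ to $\operatorname{NS}(A)\rtimes\operatorname{Aut}A\subset U$. It takes values in (3.1), where $\Theta=A[2]$ has coordinates $(x,y)$.

Let $\lambda_1,\lambda_2$ be the pull-backs of the principal polarizations of the factors. By Lemma 3.2, $\tau(\lambda_1)$ involves only $x$ and $\tau(\lambda_2)$ only $y$.

The automorphism $u(x,y)=(x+\psi y,y)$ preserves $\lambda_2$, so it fixes the translation part of $\tau(\lambda_2)$. As $\psi$ is injective on $E'[2]$, this part is zero. The same argument with $\hat\psi$ applies to $\lambda_1$. Thus $\tau(\lambda_1)$ and $\tau(\lambda_2)$ are quadratic functions $s_1(x)$ and $s_2(y)$, whose polarizations are the Weil pairings.

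Put $\gamma(x,y)=(ix,y)$ and $u'=\gamma u\gamma^{-1}$. The affine parts of $\tau(u)$ and $\tau(\gamma)$ preserve $s_2$ up to a constant, so they do not move $y$. Hence the affine parts of $\tau(u)$ and $\tau(u')$ are
$$(x,y)\mapsto(x+p,y),\qquad(x,y)\mapsto(x+ip,y),$$
where $p=\psi y+p_0$ for some $p_0\in E[2]$.

In $\operatorname{NS}(A)$ we have
$$(uu')^*\lambda_1-u^*\lambda_1-u'^*\lambda_1+\lambda_1=0,$$
because $i+\hat i=0$. Applying $\tau$, we find that
$$s_1(x+p+ip)+s_1(x+p)+s_1(x+ip)+s_1(x)=\langle p,ip\rangle$$
is constant. But $p$ runs over all of $E[2]$, and $i$ interchanges two of its points since $\deg(1-i)=2$. This is a contradiction. ∎

**Theorem 3.4.** *Let $k$ be any algebraically closed field. The sequence $(*)$ splits for all abelian varieties of dimension $g$ over $k$ if and only if $g\le1$ or $\operatorname{char}k=2$.*

*Proof.* Characteristic 2 is Theorem 2.2. In other characteristics, (2.2) itself splits for $g\le1$. For $g\ge2$, apply Proposition 3.3 and Lemma 3.2 to $E^g$, where $E$ is the curve $y^2=x^3-x$. ∎

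## §4. Powers of an abelian variety

**Definition 4.1.** A *compatible system* for $A$ assigns a function $s_\lambda\colon Y[2]\to\mathbb F_2$ to each $Y\in\{A,\hat A\}$ and $\lambda\in\operatorname{NS}(Y)$. The assignment must be additive in $\lambda$ and satisfy
$$s_\lambda(v+w)=s_\lambda(v)+s_\lambda(w)+\langle v,\lambda w\rangle, \tag{4.1}$$
$$s_{\hat h\lambda h}(v)=s_\lambda(hv), \tag{4.2}$$
$$s_{\phi+\hat\phi}(v)=\langle v,\phi v\rangle \tag{4.3}$$
for all homomorphisms $h\colon Y'\to Y$ with $Y'\in\{A,\hat A\}$ and all $\phi\colon Y\to\hat Y$.

Only the classes of $\lambda,h,\phi$ modulo 2 matter, so this is a finite linear system over $\mathbb F_2$.

**Theorem 4.2.** *Let $A$ be an abelian variety. Assume that $n\ge4$, or that $n=3$ and $A$ has a polarization of odd degree. The following conditions are equivalent.*

1) *The sequence $(*)$ splits for $A^n$.*

2) *It splits for $A^m$ for all $m\ge1$.*

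3) *There is a compatible system for $A$.*

*Proof.* Assume 3). For a product $Y=\prod Y_i$ of copies of $A$ and $\hat A$, and for $\lambda=(\lambda_{ij})\in\operatorname{NS}(Y)$, put
$$s_\lambda(v)=\sum_is_{\lambda_{ii}}(v_i)+\sum_{i<j}\langle v_i,\lambda_{ij}v_j\rangle.$$
Then (4.1) and (4.3) hold on all such products. They imply that $s_{\hat h\lambda h}-s_\lambda\circ h$ is additive in $h$. This difference vanishes when the matrix of $h$ has one non-zero entry, so (4.2) holds as well.

For $f\in U(A^m)$ let $\lambda(f)$ be the Néron–Severi class of $L$ in (2.1). Then $\lambda(fg)=\hat g\lambda(f)g+\lambda(g)$. Hence
$$(\epsilon,v)\mapsto\bigl(\epsilon(-1)^{s_{\lambda(f)}(v)},fv\bigr)$$
is a lifting, and 2) follows.

Clearly 2) implies 1). Now let $\tau$ be a lifting for $A^n$. We construct a compatible system.

*Step* 1. Put $A_i=A$ and $A_{-i}=\hat A$ for $1\le i\le n$. For $|i|\ne|j|$ and $h\colon A_j\to A_i$, let $x_{ij}(h)\in U$ be the identity matrix with two more entries: $h$ in place $(i,j)$ and $\pm\hat h$ in place $(-j,-i)$. The sign is minus exactly when $ij>0$. For $\lambda\in\operatorname{NS}(A_i)$, let $z_i(\lambda)$ be the identity matrix with the entry $\lambda$ in place $(-i,i)$.

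For $v\in A_i[2]$ put $[v]_i=(1,v)\in\widetilde V$, with $v$ in place $i$. The elements $[v]_i$ and $[w]_j$ commute unless $i=-j$, when their commutator is $(-1)^{\langle v,w\rangle}$.

The group $U(A^{n-2})$ fixes no non-zero 2-torsion point. For $n\ge4$ this is already true of $SL_{n-2}(\mathbb Z)$. For $n=3$, use the unipotent elements given by a polarization $\lambda$ of odd degree and by $(\deg\lambda)\lambda^{-1}$. By Lemma 3.2, $\tau$ factors through $U$, and an element involving only the places $\pm i,\pm j$ fixes $[v]_m$ for all other $m$.

*Step* 2. The group $SL_n(\mathbb Z)$ has the standard lifting $(\epsilon,v)\mapsto(\epsilon,gv)$. The restriction of $\tau$ differs from it by a cocycle, which defines affine actions on $A[2]^n$ and $\hat A[2]^n$.

By Step 1, $x_{ij}(1)$ acts on the first space by
$$y_i\mapsto y_i+y_j+c_{ij},\qquad y_j\mapsto y_j+d_{ij}.$$
It commutes with $x_{mj}(1)$, so $d_{ij}=0$. The relation $[x_{ij}(1),x_{jm}(1)]=x_{im}(1)$ gives $c_{im}=c_{jm}$. Thus the action has a fixed point. The same holds for $\hat A[2]^n$. After conjugating $\tau$, we may assume that it is standard on $SL_n(\mathbb Z)$.

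*Step* 3. We claim that $x_{ij}(h)$ acts by
$$[v]_j\mapsto[v]_j[hv]_i,\qquad[w]_{-i}\mapsto[w]_{-i}[\hat hw]_{-j}, \tag{4.4}$$
and fixes the other generators.

Choose $m$ with the sign of $i$ and with $|m|\ne|i|,|j|$. Put $r=x_{im}(1)$. Let $\epsilon_i,\epsilon_m$ be the signs by which the first formula fails for $x_{ij}(h)$ and $x_{mj}(h)$ at $v$. Apply
$$r\,x_{mj}(h)\,r^{-1}=x_{ij}(h)\,x_{mj}(h)$$
to $[v]_j$. This gives $\epsilon_m=\epsilon_i\epsilon_m$, so $\epsilon_i=1$.

Further, $x_{ij}(h)$ commutes with $r$ and fixes $[v]_m$. It therefore fixes $r[v]_m=[v]_m[v]_i$, and so it fixes $[v]_i$. The rest of the claim follows from $x_{ij}(h)=x_{-j,-i}(\pm\hat h)$.

The same commutation argument shows that $z_i(\lambda)$ fixes all $[w]_{-i}$.

*Step* 4. Define $s^i_\lambda$ by
$$\tau(z_i(\lambda))[v]_i=(-1)^{s^i_\lambda(v)}[v]_i[\lambda v]_{-i}.$$
It is additive in $\lambda$. It satisfies (4.1) because $\tau(z_i(\lambda))$ is an automorphism. Matrix multiplication gives
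$$x_{ij}(h)^{-1}z_i(\lambda)\,x_{ij}(h)=z_i(\lambda)\,x_{-i,j}(\lambda h)\,z_j(\pm\hat h\lambda h).$$
Apply both sides to $[v]_j$ and use (4.4). Comparison of signs gives $s^i_\lambda(hv)=s^j_{\hat h\lambda h}(v)$. Taking $h=1$ shows that $s^i$ depends only on the sign of $i$, and we obtain (4.2).

Finally, for $ij>0$ we have
$$x_{ij}(1)^{-1}x_{-i,j}(\phi)\,x_{ij}(1)=x_{-i,j}(\phi)\,z_j(\phi+\hat\phi).$$
The left side sends $[v]_j$ to
$$[v]_j[v]_i[\phi v]_{-i}[\phi v]_{-j}[v]_i[\hat\phi v]_{-j}=(-1)^{\langle v,\phi v\rangle}[v]_j[\phi v]_{-i}[(\phi+\hat\phi)v]_{-j}.$$
Comparison with the right side gives (4.3). ∎

We use two observations in the examples. First, (4.3) forces $\langle v,\phi v\rangle=0$ whenever $\hat\phi=-\phi$. Second, suppose that $\theta\in\operatorname{End}(A[2])$ and that $\omega=\theta\oplus(1+{}^t\theta)$ commutes with $\operatorname{End}X$. Then the form $(\omega v,w)$, summed over the factors, satisfies Lemma 3.1c) for every power of $A$.

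**Example 4.3.** Let $E$ be an elliptic curve and $n\ge3$. Then $(*)$ splits for $E^n$ if and only if $\operatorname{End}E$ is $\mathbb Z$ or a quadratic order of odd discriminant.

In these cases $E[2]$ has an endomorphism $\theta$ of trace 1 commuting with $\operatorname{End}E$, and the second observation applies. In the other cases, including the supersingular one, some $\phi\in\operatorname{End}E$ has trace 0 and is not scalar on $E[2]$. The first observation then excludes a splitting.

**Example 4.4.** There is a complex abelian variety $A$ such that $(*)$ splits for $A^3$ but not for $A^4$.

Give $\mathbb Q(i)^5$, with basis $u_1,\dots,u_5$, the Hermitian form $h=\operatorname{diag}(1,1,1,-1,-1)$. A very general complex structure of this unitary type has endomorphism algebra $\mathbb Q(i)$ [16, Theorem 5]. Let $H_1(A,\mathbb Z)$ have the basis $x_j=2^{a_j}u_j$, $y_j=2^{b_j}iu_j$, where
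$$(a_j,b_j)=(-3,0),\ (3,0),\ (-2,-2),\ (2,2),\ (2,-2).$$
The homomorphisms among $A$ and $\hat A$ are generated by the identities and by the primitive integral multiples of
$$\operatorname{Re}h,\quad(\operatorname{Re}h)^{-1},\quad\operatorname{Im}h,\quad(\operatorname{Im}h)^{-1},\quad i,$$
together with their duals. Modulo 2 these five maps involve, respectively, only the following subspaces and their duals:
$$\langle x_1\rangle,\quad\langle x_2\rangle,\quad\langle x_3,y_3\rangle,\quad\langle x_4,y_4\rangle,\quad\langle x_5,y_5\rangle.$$

The first map $\phi$ has $\hat\phi=-\phi$ and $\langle x_1,\phi x_1\rangle=1$. So $(*)$ does not split for $A^4$.

On the other hand, $X[2]$ is an $\operatorname{End}X$-invariant orthogonal sum $W_1\oplus W_2\oplus W'$, where $W_j=\langle x_j,x_j^*\rangle$. Each of $W_1,W_2$ has an invariant singular line, so Lemma 3.1d) applies to $W_1^3$ and $W_2^3$. On $W'$ the second observation applies, with $\theta$ the coordinate projection onto $\langle x_3,x_4\rangle$. By Lemma 3.1b), $(*)$ splits for $A^3$.

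## §5. Abelian surfaces

Let $A$ be a complex abelian surface. Put $H=H^1(A,\mathbb Z)$ and $\Lambda=H^*\oplus H$. A bar denotes reduction modulo 2, so $V=\bar\Lambda$. The lattice $H^2(A,\mathbb Z)=\wedge^2H$ has the quadratic form $\operatorname{Pf}(x)=(x,x)/2$. It contains $N=\operatorname{NS}(A)$, of rank $\rho$, and $T=N^\perp$. A subspace is *totally singular* if the quadratic form vanishes on it.

The group $U$ consists of the complex linear isometries of $\Lambda$ [10, Proposition 2.21]. The cohomology of $A$ is the spinor module of $\Lambda$. Autoequivalences act on it through $\operatorname{Spin}(\Lambda)$, compatibly with their action on $\Lambda$ [2, Proposition 4.3.7]. The shift acts by $-1$. Hence $\Gamma=\widetilde U/2\mathbb Z$ is the full preimage of $U$ in $\operatorname{Spin}(\Lambda)$. Every lifting factors through $\Gamma$, since it sends the shift into $V$.

The group $\Gamma$ acts on $T$ by Hodge isometries, hence through a finite cyclic group $C$ containing $-1$. Let $\Gamma_0$ be the kernel of this action.

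We use triality [1]. It identifies the spin group of $\Lambda$ with that of $H^{\mathrm{ev}}(A)$. Its group of $\mathbb F_2$-points $\Omega=\Omega_8^+(2)$ acts faithfully on both $V$ and $H^{\mathrm{ev}}(A,\mathbb F_2)$. For $t,t'\in\wedge^2H$, Clifford multiplication and the invariant form on $H^{\mathrm{odd}}(A)$ give a bilinear form on $\Lambda$:
$$B_{t,t'}(v,w)=(vt,wt'),\qquad B_{t,t'}(v,v)=q(v)\,(t,t').$$
It is invariant under the stabilizer of $t,t'$, and the same holds modulo 2.

Regard $x\in\wedge^2H$ as a skew map $H^*\to H$. Its Pfaffian adjugate $x^\dagger\colon H\to H^*$ is skew, is linear in $x$, and satisfies $x^\dagger x=\operatorname{Pf}(x)$. For such $x$ and an invertible $c$ put
$$a_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad b_x=\begin{pmatrix}1&x^\dagger\\0&1\end{pmatrix},\qquad d_c=\begin{pmatrix}c&0\\0&{}^tc^{-1}\end{pmatrix}.$$
For $x\in N$, the unipotent lifts of $a_x$ and $b_x$ to the spin group fix $T$ pointwise.

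**Proposition 5.1.** *If $(t,t')\equiv0\pmod4$ for all $t,t'\in T$, then $\Gamma_0$ has no lifting.*

*Proof.* Suppose that $\tau$ is a lifting.

*Step* 1. The space $\bar T$ is totally singular, so $\rho$ is 3 or 4. The lattices $N$ and $T$ have isomorphic discriminant groups. Hence $N\otimes\mathbb Z_2$ is the orthogonal sum of a lattice of rank $6-\rho$ whose form is divisible by 4 and a unimodular lattice. If $\rho=4$, the latter reduces to the hyperbolic plane $\bar T^\perp/\bar T$. In both cases $N\otimes\mathbb Z_2$ has a primitive sublattice $N_0$ of rank 3 whose form is divisible by 4.

The pointwise stabilizer of $T$ in the spin group is $\mathbf G=\operatorname{Spin}(H^0\oplus N\oplus H^4)$. The circle defining the complex structure lies in $\operatorname{Spin}(T_{\mathbb R})$ and so commutes with $\mathbf G$. Therefore $\Gamma_0=\mathbf G(\mathbb Z)$.

The group $\mathbf G$ is simply connected, absolutely almost simple and $\mathbb Q$-isotropic, and it has real rank 2. For such groups the congruence kernel is central [15]. It is then trivial, because $\mathbf G(\mathbb R)=\operatorname{Spin}(2,\rho)$ is not topologically simply connected [14]. By strong approximation, $\tau$ extends continuously to $\prod_p\mathbf G(\mathbb Z_p)$.

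We obtain a lifting on $\mathbf G(\mathbb Z_2)$. This group acts faithfully on $\Lambda\otimes\mathbb Z_2$ and contains $a_x,b_x$ for $x\in N_0$.

*Step* 2. Let $x,y,z\in N_0$. Put $c=1+y^\dagger x$ and $\nu=1+(x,y)+\operatorname{Pf}(x)\operatorname{Pf}(y)$. Then $c^{-1}=(1+x^\dagger y)/\nu$, and
$$b_ya_x=a_{x'}d_cb_{y'},\qquad x'=\frac{x+\operatorname{Pf}(x)y}{\nu},\quad y'=\frac{y+\operatorname{Pf}(y)x}{\nu}. \tag{5.1}$$
Here $x'\equiv x$ and $y'\equiv y$ modulo $2N_0$.

Also $d_c^{-1}a_zd_c=a_{z'}$ with $z'=(1+xy^\dagger)z(1+y^\dagger x)$. The identity $xy^\dagger x=(x,y)x-\operatorname{Pf}(x)y$ and its polarization show that $z'\in z+4N_0$. Since $a_{2w}$ acts trivially on $V$, we have $\tau(a_{4w})=1$. Hence
$$\tau(d_c)\ \text{commutes with}\ \tau(a_z). \tag{5.2}$$

*Step* 3. The maximal totally singular subspace $\bar N_0$ is either $e_0\wedge\bar H$ for some $e_0$, or the exterior square of a hyperplane. The operation $\dagger$ exchanges the two types. Interchanging $H$ and $H^*$ if necessary, assume the first.

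Put $F=\ker e_0\subset\bar H^*$ and $Z=F\oplus\bar H=e_0^\perp$, and let $\widetilde Z\subset\widetilde V$ be the preimage of $Z$. Write $\bar x=e_0\wedge e_x$ with $e_x\in\bar H/\langle e_0\rangle=F^*$. Then
$$a_xf=f+e_x(f)e_0\quad(f\in F),\qquad b_ye=e+e_y\times e\quad(e\in\bar H),$$
where $\times\colon F^*\times F^*\to F$ is the vector product.

We use the following remark. If automorphisms $g,h$ of $\widetilde V$ or $\widetilde Z$ commute and $g$ fixes the vector $v$, then $g$ fixes the lifts of $hv-v$. Indeed, $g$ multiplies the lifts of $v$ and of $hv$ by the same sign. In the applications it suffices to take $\bar x,\bar y\ne0$.

Apply the remark to $g=\tau(a_x)$, $h=\tau(a_z)$ and $f\in F$ with $e_x(f)=0$, $e_z(f)=1$. We see that $\tau(a_x)$ fixes the lifts of $e_0$. Hence $\tau(a_x)^2$ is trivial on $\widetilde Z$.

Next apply it to $g=\tau(b_y)$, $h=\tau(b_z)$ and a representative $v$ of $e_y$. We see that $\tau(b_y)$ fixes the lifts of the totally singular space $(b_y-1)V$. Hence $\tau(b_y)^2=1$.

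If $x=y$, then $c$ is an odd scalar, so $\tau(d_c)$ is a character of $V$. As $c^2\equiv1\pmod4$, this character is invariant under all $a_z,b_z$. It therefore vanishes on $Z$.

Thus (5.1) becomes $b_ya_x=a_xd_cb_y$ on $\widetilde Z$, and $a_y$ commutes with $b_y$ there. The remark, with $g=b_y$, $h=a_y$ and $e_y(f)=1$, now shows that $\tau(b_y)$ also fixes the lifts of $e_0$.

*Step* 4. Choose a lift $\tilde e_0$. All our elements act on $\widetilde Z/\langle\tilde e_0\rangle$. The element $a_x$ acts by a character $\chi_x$ of $Z/\langle e_0\rangle$, which is additive in $x$.

This character is $b_x$-invariant, so it vanishes on $e_x\times F^*=\ker e_x$. Hence every non-zero vector is an eigenvector of the endomorphism $e_x\mapsto\chi_x|_F$ of $F^*$, and this endomorphism is a scalar. Replacing $\tilde e_0$ by $-\tilde e_0$ changes the scalar by 1. We may therefore assume that $\chi_x|_F=0$.

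Now $\chi_x$ is invariant under every $b_y$. By (5.1), all the $d_c$ act trivially on $\widetilde Z/\langle\tilde e_0\rangle$.

Take a basis $e_0,\dots,e_3$ of $\bar H$, with dual basis $f_0,\dots,f_3$. Choose $x,y,z$ with $e_x=e_1$, $e_y=e_2$, $e_z=e_3$. Put $a=\tau(a_z)$ and $d=\tau(d_c)$. Fix a lift $\tilde f_0$, and define lifts $\tilde e_3,\tilde f_3$ by
$$a\tilde f_0=\tilde f_0\tilde e_3,\qquad d\tilde f_0=\tilde f_0\tilde f_3.$$
By the preceding paragraphs, $a\tilde f_3=\tilde f_3\tilde e_0$ and $d\tilde e_3=\tilde e_3\tilde e_0$. Thus
$$da\tilde f_0=\tilde f_0\tilde f_3\tilde e_3\tilde e_0=-\tilde f_0\tilde e_3\tilde f_3\tilde e_0=-ad\tilde f_0.$$
This contradicts (5.2). ∎

**Proposition 5.2.** *If the form on $T$ is not divisible by 4, then $\Gamma_0$ has a lifting.*

*Proof.* Suppose first that $\operatorname{Pf}(t)$ is odd for some $t\in T$. The image of $\Gamma_0$ in $\Omega$ lies in the stabilizer of $\bar t$. This is $\operatorname{Sp}_6(2)$, of order $1451520$. It contains the group $\bar t^\perp\rtimes\operatorname{Sp}(\bar t)$, of order $32\cdot720$, with index 63. Parts e) and a) of Lemma 3.1 give a lifting.

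Otherwise $\bar T$ is totally singular, and $(t,t')\equiv2\pmod4$ for some $t,t'\in T$. This congruence forces $\bar t,\bar t'$ to be independent. In a suitable basis they are $e_0e_1$ and $e_0e_2$, where we omit wedge signs. Put $B=B_{t,t'}$. Then
$$B(v,w)+B(w,v)\equiv2(v,w)\pmod4,$$
and $\bar B$ is alternating. Its rank is that of the wedge pairing between
$$V\bar t=\langle e_0,e_1,e_0e_1e_2,e_0e_1e_3\rangle,\qquad V\bar t'=\langle e_0,e_2,e_0e_1e_2,e_0e_2e_3\rangle.$$
This rank is 2.

Consider two central extensions of $\Lambda$ by $\mathbb C^*$. The first has the invariant cocycle $i^{B}$. The second is induced from the quaternion group $Q_8$ along $\Lambda\to V/\operatorname{rad}\bar B\cong\mathbb F_2^2$. The group $\Gamma_0$ acts on the second through a section of $\operatorname{Aut}Q_8=S_4\to GL_2(\mathbb F_2)$. Hence $\Gamma_0$ acts on their Baer sum $D$, whose commutator pairing is
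$$i^{B(v,w)-B(w,v)}(-1)^{B(v,w)}=(-1)^{(v,w)}.$$

A central extension of a lattice is determined by its commutator pairing. So $D$ is $\mathbb C^*\times\Lambda$ with the cocycle of $\widetilde V$.

The central element $\iota\in\Gamma_0$ acts on $\Lambda$ by $-1$. After conjugating by an element of the divisible group $\operatorname{Hom}(\Lambda,\mathbb C^*)$, we may assume that it acts on $D$ by $(c,v)\mapsto(c,-v)$. By (2.2), any $g\in\Gamma_0$ acts by an automorphism induced from $\operatorname{Aut}\widetilde V$, multiplied by a character of $\Lambda$. Since $g$ commutes with $\iota$, this character takes values in $\pm1$. The action therefore defines a lifting. ∎

**Proposition 5.3.** *If $\rho=2$ and $|C|$ is divisible by 4, then $\Gamma$ has a lifting.*

*Proof.* Take $j\in C$ with $j^2=-1$. Then $(1+j)\bar T$ is a totally singular plane. If $\bar T$ is non-degenerate, it is therefore hyperbolic, and so is $\bar N$.

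Otherwise the radical of $\bar T$ is $\bar N$. Since $(t,jt)=0$ for all $t$, the element $j$ acts trivially on the symplectic plane $\bar T/\bar N$. Thus $\bar N=(1+j)\bar T$. In a suitable basis, the two cases are
$$\bar N=\langle e_0e_1,e_2e_3\rangle\qquad\text{and}\qquad\bar N=\langle e_0e_1,e_0e_2\rangle.$$

Let $S\subset\Omega$ be the pointwise stabilizer of $\bar T$. In the first case $S=\Omega_4^+(2)$, of order 36. In the second it is the stabilizer in $\Omega_6^+(2)$ of an ordered basis of a totally singular plane, and has order $20160/(35\cdot18)=32$.

The elements $a_n,b_n$ with $n\in\bar N$ generate $S$. In the first case they generate $SL_2(\mathbb F_2)^2$. In the second, the commutator of $a_{e_0e_1}$ and $b_{e_0e_2}$ is a non-trivial block-diagonal matrix $d$, and the 32 products $a_nd^\epsilon b_{n'}$, $\epsilon\in\{0,1\}$, are distinct.

Call a lifting of $S$ *tame* if every $g\in S$ fixes all lifts of the vectors in $V^g$. The four-dimensional space $\bar T$ is not isotropic, so some $(t,t')$ is odd. Lemma 3.1c), applied to $B_{t,t'}$, gives a tame lifting $\tau_0$.

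Any other tame lifting is conjugate to $\tau_0$ under $V$. Indeed, the difference cocycle takes on $a_n$ a value $\ell_n\in\operatorname{Im}n$, additive in $n$. There is $v\in\bar H^*$ with $\ell_n=n(v)$ for all $n$. This is clear in the first case. In the second, write $\ell_{e_0e_i}=\alpha_ie_i+\beta_ie_0$. The condition for $n=e_0(e_1+e_2)$ gives $\alpha_1=\alpha_2$, and we take $v=\alpha_1f_0+\beta_1f_1+\beta_2f_2$. In the same way we find $w\in\bar H$ for the $b_n$. The cocycle is the coboundary of $v+w$.

Let $\mathcal N$ be the group of pairs $(g,\tilde g)\in\Gamma\times_{O(V)}\operatorname{Aut}\widetilde V$ such that $\tilde g$ normalizes $\tau_0(S)$. Since $\Gamma$ normalizes $S$ and conjugation preserves tameness, $\mathcal N$ maps onto $\Gamma$. Its kernel $M$ is a subgroup of $V$. The lifting $\tau_0$ embeds $\Gamma_0$ as a normal subgroup of $\mathcal N$, and $\mathcal N/\Gamma_0$ is an extension of $C$ by $M$.

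Write $|C|=2r$, and let $\gamma\in\mathcal N/\Gamma_0$ lift a generator of $C$. The pair $\sigma=([1],\mathrm{id})$ is a central involution lying over $-1\in C$. So $\gamma^r=\sigma m$ with $m\in M$, and $\gamma^{2r}=1$. The preimage of $\langle\gamma\rangle$ in $\mathcal N$ thus maps isomorphically onto $\Gamma$. ∎

**Theorem 5.4.** *Let $A$ be a complex abelian surface with transcendental lattice $T$. The sequence $(*)$ fails to split if and only if at least one of the following holds:*

1) *$(t,t')\equiv0\pmod4$ for all $t,t'\in T$;*

2) *$T\cong\langle2m\rangle\oplus\langle2m\rangle$ for some $m\ge1$.*

*In particular, $\operatorname{Auteq}D^b(A)\cong X(\mathbb C)\rtimes\widetilde U$ whenever $\rho\le2$.*

*Proof.* Case 1) is Proposition 5.1, and it includes case 2) for even $m$. In case 2) we have
$$A\cong\mathbb C/\mathbb Z[i]\times\mathbb C/(\mathbb Z+mi\mathbb Z)$$
by [17]. For odd $m$, Proposition 3.3 applies.

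Suppose that neither condition holds. If $|C|$ is not divisible by 4, then $\Gamma_0\times\langle[1]\rangle$ has odd index in $\Gamma$. Proposition 5.2 and Lemma 3.1a) give a lifting.

If $|C|$ is divisible by 4, then $T$ has an isometry with square $-1$, so its rank is 2 or 4. Rank 2 is case 2), which is excluded. Rank 4 is covered by Proposition 5.3. ∎

**Example 5.5.** Let $E$ be a complex elliptic curve. Then $(*)$ splits for $E^2$ if and only if $j(E)\ne1728$. Without complex multiplication this follows from Example 4.3 and Lemma 3.2. With complex multiplication, $\operatorname{Pf}|_T$ is a primitive binary form with the same discriminant as $\operatorname{End}E$ [17], and Theorem 5.4 applies. For instance, if $\operatorname{End}E=\mathbb Z[\sqrt{-2}]$, then the sequence splits for $E^n$ exactly when $n\le2$.

**Example 5.6.** Every even lattice of signature $(1,2)$ is the Néron–Severi lattice of an abelian surface; see [6]. Take $N=\langle12\rangle\oplus\langle-4\rangle\oplus\langle-4\rangle$. This lattice does not represent zero, so the surface is simple. Comparison of discriminant groups shows that the form on $T$ is divisible by 4. Thus $(*)$ can fail to split for a simple abelian variety.
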